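\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{sfact}[thm]{Simple Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\diam}{diam}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Growth in $\SL_2(\F_q)$ from a single torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Helfgott and Dinai that generating sets of $\SL_2(\F_q)$ grow under tripling, uniformly in $q$. It uses neither a sum-product theorem nor a Larsen--Pink inequality. They are replaced by one observation: a coset of a torus contains at most two matrices of any given non-zero trace. All finite fields are treated at once. For symmetric sets the same method gives the growth exponent $1/18$.
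\end{abstract}

\section{Introduction}

\subsection{Background}

For a generating set $A$ of a finite group $G$, write $\diam^+(G,A)$ for the least $l$ such that the products of at most $l$ elements of $A$ cover $G$. Babai's conjecture \cite{BS} predicts that non-abelian finite simple groups have diameter bounded by a power of $\log|G|$. Helfgott \cite{He1} proved this for $\PSL_2(\F_p)$, $p$ prime, by showing that generating sets grow under tripling. Dinai \cite{Di} and Varj\'u \cite{Va} extended the result to all finite fields. These proofs rest on sum-product theorems. To deal with subfields, \cite{Di} also uses invariant theory and a description of minimal generating sets.

The simplest proofs known to us descend from those of Breuillard--Green--Tao \cite{BGT1,BGT2} and Pyber--Szab\'o \cite{PS}, which build on \cite{He2}. They are worked out for $\SL_2$ by Kowalski \cite{Ko}, Helfgott \cite{He3} and Rudnev--Shkredov \cite{RS}. Suppose that $A$ does not grow. One shows that a conjugacy class contains not much more than $|A|^{2/3}$ short words in $A$, and then a brief ``pivot'' argument shows that $A$ is nearly all of $G$.

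Most of the work lies in the bound for conjugacy classes, which is an inequality of Larsen--Pink type \cite{LP}. In \cite{BGT1,BGT2} it comes from an induction over subvarieties. In the elementary treatments \cite{Ko,RS} it requires an analysis of the degenerate intersections of three translates of a class, and a separate estimate for cosets of unipotent subgroups. An escape lemma is then needed to start the pivot.

Our point is that all of this can be omitted. By a pigeonhole argument from \cite{He1}, \emph{some} torus contains a set $V$ of about $|A|^{1/3}$ short words. If $X$ is \emph{any} set of matrices with a common non-zero trace, then
\begin{equation}\label{eq:intro}
|V\cdot X|\ge\tfrac12|V||X|,
\end{equation}
because a quadratic equation has at most two roots. So this one torus bounds all the conjugacy classes of non-zero trace, with no degenerate cases. The same torus starts the pivot.

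This use of \eqref{eq:intro} is the new step, and we have not found it in the literature. Multiplying two subvarieties is also the basic move of the Larsen--Pink induction (see \cite[\S5]{BGT1}). There it is applied to hypothetical counterexamples, after moving them into general position. Here one factor is already known to be large, and nothing has to be moved. The other ingredients are due to Ruzsa, Helfgott, Gowers, Nikolov--Pyber, Breuillard--Green--Tao and Pyber--Szab\'o. We credit them where they appear and include their proofs. Apart from textbook algebra, we quote only the Schwartz--Zippel lemma.

\subsection{Main results}

\begin{thm}[Helfgott, Dinai; proved in \S\ref{ssec:main}]\label{thm:main}
There is an absolute constant $\eps>0$ with the following property. Let $G$ be $\SL_2(\F_q)$ or $\PSL_2(\F_q)$, and let $A$ generate $G$. If $q\le3$, assume that $A$ is not a coset of $[G,G]$. Then
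\[
|A\cdot A\cdot A|\ge\min\{|A|^{1+\eps},|G|\}.
\]
\end{thm}

\begin{rem}
The proviso for $q\le3$ does not appear in \cite{Di}, but it is necessary. For $q=2,3$ the subgroup $[G,G]$ has index $q$. Each of its non-trivial cosets $A$ generates $G$ and satisfies $1<|A|=|A\cdot A\cdot A|<|G|$. Thus we exclude only sets for which the inequality is false.
\end{rem}

\begin{coro}[Proved in \S\ref{ssec:main}]\label{coro:diam}
There is an absolute constant $d$ such that every generating set $A$ of $G=\SL_2(\F_q)$ satisfies
\[
\diam^+(G,A)\le3\left(\frac{\log|G|}{\log|A|}\right)^d.
\]
\end{coro}

The shorter route costs nothing quantitatively. For $A=A^{-1}$ it gives the exponent $1/18$ over every finite field (Theorem~\ref{thm:18}). The best previous exponent known to us is $1/20$, for prime fields \cite{RS}.

\subsection{Organization of the manuscript}

Notation is fixed in \S\ref{sec:prelim}. Standard facts about product sets and about $\SL_2$ are proved in \S\ref{sec:tools} and \S\ref{sec:useful}. In \S\ref{sec:growth} we find the torus and prove \eqref{eq:intro}, and in \S\ref{sec:main} we deduce the main results. The explicit exponent is obtained in \S\ref{sec:further}, on which nothing else depends.

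\section{Preliminaries}\label{sec:prelim}

From now on $G=\SL_2(\F_q)$, so that $|G|=q(q^2-1)$. Recall that $G$ is generated by the upper and lower unitriangular matrices, that it spans the vector space $\M_2(\F_q)$, and that it is perfect for $q\ge4$. As $G$ is finite, a generating set also generates it as a semigroup.

We keep the notation of \cite{Di}. For $A\subseteq G$ and $g,h\in G$,
\begin{gather*}
A^{(n)}:=\{a_1\cdots a_n:a_i\in A\},\qquad A^{[n]}:=(A\cup A^{-1}\cup\{I\})^{(n)},\\
g^h:=h^{-1}gh,\qquad g^A:=\{g^a:a\in A\},\qquad
D_s:=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}.
\end{gather*}
The centralizer of $g$ in $G$ is $\Cent(g)$. The constants implied by $\ll$ and $\gg$ are absolute.

\begin{lem}[Schwartz--Zippel, see \cite{Sc}]\label{lem:SZ}
Let $S$ be a finite subset of a field. A non-zero polynomial of total degree $d$ in $n$ variables over that field has at most $d|S|^{n-1}$ zeros in $S\times\dots\times S$.
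\end{lem}

\section{Tools from Additive combinatorics}\label{sec:tools}

The first lemma passes from triple products to longer words (cf.\ \cite[Lemma 2.2]{He1}).

\begin{lem}[Ruzsa]\label{lem:ruzsa}
Let $\emptyset\ne A\subseteq G$ and $|A^{(3)}|=K|A|$. Then $|A^{[8]}|\le2^9K^{18}|A|$.
\end{lem}

\begin{proof}
Each $xy\in XY$ has $|Z|$ factorizations $(xz)(z^{-1}y)$ with $z\in Z$. Hence $|XY||Z|\le|XZ||Z^{-1}Y|$ for all $X,Y,Z\subseteq G$. For a word $w$ in the signs $+,-$, let $\rho(w)|A|$ be the size of the corresponding product of copies of $A$ and $A^{-1}$. Taking $Z=A$ and $Z=A^{-1}$ gives
\begin{equation}\label{eq:triangle}
\rho(uv)\le\rho(u{+})\,\rho({-}v),\qquad \rho(uv)\le\rho(u{-})\,\rho({+}v).
\end{equation}
Extending a word does not decrease $\rho$, and inverting a product set does not change its size. Therefore $\rho({+}{+}{+})=\rho({-}{-}{-})=K$ and
\begin{align*}
\rho({+}{-}{-})=\rho({+}{+}{-})&\le\rho({+}{+}{+})\,\rho({-}{-})\le K^2,\\
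\rho({-}{-}{+})=\rho({-}{+}{+})&\le\rho({-}{-})\,\rho({+}{+}{+})\le K^2,\\
\rho({-}{+}{-})=\rho({+}{-}{+})&\le\rho({+}{+})\,\rho({-}{-}{+})\le K^3.
\end{align*}
By induction, using \eqref{eq:triangle} with $u$ of length two, words of length $n\ge3$ have $\rho\le K^{3(n-2)}$. There are fewer than $2^9$ words of length at most $8$.
\end{proof}

The second, also standard, will take care of sets of bounded size.

\begin{sfact}\label{fact:small}
If $A$ generates $G$ and $|A^{(3)}|=|A|$, then either $A=G$, or $q\le3$ and $A$ is a coset of $[G,G]$.
\end{sfact}

\begin{proof}
We have $|A^{(2)}|=|A|$, so $aA=bA$ for all $a,b\in A$. The subgroup $H:=\{x:xA=A\}$ therefore satisfies $Ha\subseteq A\subseteq aH$, and so $Ha=A=aH$, for every $a\in A$. Thus $H$ is normal and $G/H$ is cyclic, whence $H\supseteq[G,G]$. Finally, $[G,G]$ equals $G$ for $q\ge4$ and has prime index for $q\le3$.
\end{proof}

\section{Useful properties of $\SL_2(\F_q)$}\label{sec:useful}

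\subsection{Bounded generation of large subsets}

The next lemma is Gowers' argument \cite{Go} combined with Frobenius' bound on the degrees of representations. Its use for triple products follows \cite{NP,BNP}.

\begin{lem}[Gowers]\label{lem:gowers}
For $X,Y,Z\subseteq G$, the number $\nu$ of pairs $(x,y)\in X\times Y$ with $xy\in Z$ satisfies
\begin{equation}\label{eq:mixing}
\left|\nu-\frac{|X||Y||Z|}{|G|}\right|\le q\sqrt{3|X||Y||Z|}.
\end{equation}
In particular, if $|A|\ge2q^{8/3}$ then $A^{(3)}=G$.
\end{lem}

\begin{proof}
For $f:G\to\mathbb{C}$ put $Pf(z):=\sum_{x\in X}f(x^{-1}z)$. The operators $P$ and $P^*$ commute with right translations and preserve the space of functions of sum zero. Let $\lambda$ be the largest eigenvalue of $P^*P$ on this space, and let $W$ be its eigenspace there.

The group $G$ acts on $W$ by right translations. The action is non-trivial, as $W$ contains no non-zero constant. The conjugates of the upper unitriangular group $U\cong(\F_q,+)$ generate $G$, so a non-trivial character $\chi$ of $U$ occurs in $W$. Acting by diagonal matrices, we see that $b\mapsto\chi(s^2b)$ occurs for every $s\in\F_q^\times$. Distinct values of $s^2$ give distinct characters, so $\dim W\ge(q-1)/2$. Now $P^*P$ is positive semidefinite with trace $|X||G|$, and therefore
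\[
\lambda\le\frac{2|X||G|}{q-1}\le3q^2|X|.
\]
Write $1_Y=|Y|/|G|+f$, where $f$ has sum zero and $\|f\|_2^2\le|Y|$. Then
\[
\nu=\langle P1_Y,1_Z\rangle=\frac{|X||Y||Z|}{|G|}+\langle Pf,1_Z\rangle,
\qquad|\langle Pf,1_Z\rangle|\le\sqrt{\lambda|Y||Z|}.
\]
This proves \eqref{eq:mixing}. For the last claim, let $g\in G$ and take $X=Y=A$ and $Z=gA^{-1}$. Since $|A|^3>3q^2|G|^2$, we get $\nu>0$, that is, $g\in A^{(3)}$.
\end{proof}

\subsection{Tori and traces}

\begin{defn}
A \textbf{torus} is a subgroup $\Cent(h)$, where $h\in G$ and $\Tr(h)\ne\pm2$.
\end{defn}

\begin{sfact}\label{fact:torus}
Let $T$ be a torus.
\begin{enumerate}
\item[(a)] Every $g\in T\setminus\{\pm I\}$ has $\Cent(g)=T$. Hence distinct tori meet in $\{\pm I\}$.
\item[(b)] At most four elements of $T$ have trace in $\{0,2,-2\}$.
\item[(c)] Let $z\in G$ and $t\in\F_q$, with $t\ne0$ or $z=I$. Then at most two $u\in T$ satisfy $\Tr(uz)=t$.
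\item[(d)] $T$ has at least $(q^2-1)/4$ conjugates in $G$.
\end{enumerate}
\end{sfact}

\begin{proof}
Let $T=\Cent(h)$ with $\Tr(h)\ne\pm2$. The eigenvalues of $h$ in $\overline{\F}_q$ are distinct. Write all matrices in an eigenbasis of $h$. Then $T$ consists of those elements of $G$ that have the form $D_s$.

For (a), if $s\ne\pm1$ then only diagonal matrices commute with $D_s$. For (b), if $s+s^{-1}\in\{0,\pm2\}$ then $s^4=1$. For (c), the equation $\Tr(D_sz)=t$ reads
\[
z_{11}s^2-ts+z_{22}=0,
\]
and by hypothesis this polynomial in $s$ is not zero.

For (d), part (c) with $z=I$ shows that a torus has at most two elements of each trace. So $|T|\le2q$ and $|h^G|\ge(q^2-1)/2$. The conjugates of $T$ cover $h^G$, and each contains at most two of its elements.
\end{proof}

\section{Growth properties of $\SL_2(\F_q)$}\label{sec:growth}

\subsection{From many traces to one torus}

Up to constants, the three statements of this subsection are from \cite[\S4]{He1}. We prove the second by linear algebra, so that no escape lemma is needed.

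\begin{lem}[Helfgott]\label{lem:orbit}
For $\emptyset\ne A\subseteq G$ and $g\in G$ we have $|\Cent(g)\cap AA^{-1}|\ge|A|/|g^A|$.
\end{lem}

\begin{proof}
The map $a\mapsto g^a$ on $A$ has a fibre $Y$ of size at least $|A|/|g^A|$. For $y\in Y$ we have $Yy^{-1}\subseteq\Cent(g)$.
\end{proof}

\begin{lem}[Helfgott]\label{lem:traces}
If $A$ generates $G$, then $|A|\le2\,|\Tr(A^{[4]})|^3$.
\end{lem}

\begin{proof}
Let $W_k$ be the linear span of $A^{[k]}$, with $W_0=\F_qI$. If $W_k=W_{k+1}$, then $W_k$ is stable under multiplication by $A$, so it contains $G$ and equals $\M_2(\F_q)$. Thus the dimensions increase strictly until they reach $4$, and $A^{[3]}$ contains a basis $a_1,\dots,a_4$ of $\M_2(\F_q)$.

The form $\Tr(xy)$ is non-degenerate, so the four functions $\Tr(a_ix)$ are linear coordinates on $\M_2(\F_q)$. In these coordinates $\det(x)-1$ is a non-zero polynomial of degree $2$. Every $x\in A$ is a zero of it, with all four coordinates in $\Tr(A^{[4]})$. Apply Lemma~\ref{lem:SZ}.
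\end{proof}

\begin{coro}[Helfgott]\label{coro:seed}
If $A$ generates $G$ and $|A|\ge20^3$, then some torus $T_0$ satisfies
\[
|T_0\cap A^{[2]}|\ge\frac{|A|^{4/3}}{2|A^{[6]}|}.
\]
\end{coro}

\begin{proof}
By Lemma~\ref{lem:traces}, the elements of $A^{[4]}$ have at least $(|A|/2)^{1/3}-2\ge\frac12|A|^{1/3}$ traces other than $\pm2$. Choose one $h\in A^{[4]}$ for each such trace. The sets $h^A$ are disjoint subsets of $A^{[6]}$, so one of them has size at most $2|A^{[6]}|/|A|^{1/3}$. Apply Lemma~\ref{lem:orbit} to that $h$, and take $T_0=\Cent(h)$.
\end{proof}

\subsection{From one torus to every non-zero trace}

The following lemma takes the place of the Larsen--Pink inequality.

\begin{lem}\label{lem:key}
Let $V$ be a subset of a torus, and let $X\subseteq G$ consist of matrices with the same trace $t\ne0$. Then
\[
|V||X|\le2|VX|.
\]
\end{lem}

\begin{proof}
Fix $z\in VX$. If $z=vx$ with $v\in V$ and $x\in X$, then $\Tr(v^{-1}z)=t$. By Fact~\ref{fact:torus}(c) there are at most two such $v$, and $v$ determines $x$.
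\end{proof}

\section{Main results}\label{sec:main}

\subsection{From one torus to all its conjugates}

We now feed Lemma~\ref{lem:key} into the pivot argument of \cite{BGT1,PS}. The device of discarding the elements of trace $0$ is taken from \cite{Ko}.

\begin{prop}\label{prop:pivot}
Let $A$ generate $G$, and put $N:=|A|$ and $L:=|A^{[8]}|/N$. Then
\[
\text{either}\quad N^{1/3}<20L^2\qquad\text{or}\quad q^2-1\le32L^3N^{2/3}.
\]
\end{prop}

\begin{proof}
Put $m:=N^{1/3}/(4L^2)$, and suppose that the first alternative fails. Then $m\ge5$ and $N\ge20^3$. Call a torus \emph{rich} if it contains at least $m$ elements of $A^{[2]}$.

Corollary~\ref{coro:seed} gives a torus $T_0$ such that $V:=T_0\cap A^{[2]}$ has size at least $N^{1/3}/(2L)=2Lm$. In particular $T_0$ is rich. Since $VA^{[6]}\subseteq A^{[8]}$, Lemma~\ref{lem:key} gives, for every $t\ne0$,
\begin{equation}\label{eq:class}
\bigl|\{x\in A^{[6]}:\Tr(x)=t\}\bigr|\le\frac{2LN}{|V|}\le\frac Nm.
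\end{equation}

Let $T$ be rich and let $a\in A$. As $m\ge5$, Fact~\ref{fact:torus}(b) provides $g\in T\cap A^{[2]}$ with $\Tr(g)\notin\{0,\pm2\}$. By Fact~\ref{fact:torus}(a), $T=\Cent(g)$, and so $T^a=\Cent(g^a)$. The set $(g^a)^A$ lies in $A^{[6]}$ and its elements have trace $\Tr(g)$. By \eqref{eq:class} its size is at most $N/m$, so $T^a$ is rich by Lemma~\ref{lem:orbit}.

Since $A$ generates $G$, every conjugate of $T_0$ is rich. Each therefore contains at least $m-2\ge m/2$ elements of $A^{[2]}\setminus\{\pm I\}$. By Fact~\ref{fact:torus}(a) and (d),
\[
LN\ge|A^{[2]}|\ge\frac{q^2-1}{4}\cdot\frac m2=\frac{(q^2-1)N^{1/3}}{32L^2}.\qedhere
\]
\end{proof}

\subsection{Conclusions}\label{ssec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $G=\SL_2(\F_q)$. We may assume that $A^{(3)}\ne G$. Put $K:=|A^{(3)}|/|A|$, and let $N$ and $L$ be as above. Lemma~\ref{lem:gowers} gives $N<2q^{8/3}$, so $q^2-1\gg N^{3/4}$. Both alternatives of Proposition~\ref{prop:pivot} then imply $L\gg N^{1/36}$. By Lemma~\ref{lem:ruzsa},
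\[
K\gg L^{1/18}\gg N^{1/648}.
\]
Hence there is an absolute constant $N_0$ such that $K\ge N^{1/700}$ whenever $N\ge N_0$. If $N<N_0$, then Fact~\ref{fact:small} gives $|A^{(3)}|\ge N+1$, so $K\ge1+1/N_0$. Choose $0<\eps\le1/700$ with $N_0^\eps\le1+1/N_0$. Then $K\ge N^\eps$ in both cases.

Now let $B\subseteq\PSL_2(\F_q)$ satisfy the hypotheses, and let $A$ be its full preimage in $\SL_2(\F_q)$. Since $A=-A$, the set $A$ generates $\SL_2(\F_q)$, and $A^{(3)}$ is the full preimage of $B^{(3)}$. If $q\le3$, then $A$ is not a coset of the commutator subgroup, because $B$ is not. So either $B^{(3)}=\PSL_2(\F_q)$, or
\[
|B^{(3)}|/|B|=|A^{(3)}|/|A|\ge|A|^\eps\ge|B|^\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:diam}]
Note that $|A|\ge2$. The sets $A_i:=(A\cup\{I\})^{(3^i)}$ generate $G$ and contain $I$, so Theorem~\ref{thm:main} applies to each of them. By induction, $|A_i|\ge\min\{|A|^{(1+\eps)^i},|G|\}$. Let $i\ge0$ be minimal with $(1+\eps)^i\ge\log|G|/\log|A|$. Then $A_i=G$ and $3^i\le3(\log|G|/\log|A|)^d$, where $d:=\log3/\log(1+\eps)$.
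\end{proof}

\section{Further remarks and questions}\label{sec:further}

\subsection{An explicit exponent}

So far we have made no attempt to keep words short. Doing so, by working with cosets of tori, gives the following.

\begin{thm}\label{thm:18}
Let $A=A^{-1}$ generate $G=\SL_2(\F_q)$. Then either $A^{(3)}=G$ or $|A^{(3)}|\gg|A|^{1+1/18}$.
\end{thm}

\begin{proof}
Put $N:=|A|$ and $K:=|A^{(3)}|/N$. By \eqref{eq:triangle}, $|A^{(n)}|\le K^{n-2}N$ for $n\ge3$. Suppose that $A^{(3)}\ne G$ and $K\le cN^{1/18}$, where $c>0$ is a small absolute constant. In particular $N\ge c^{-18}$ is large. The implied constants below do not depend on $c$.

\emph{Traces.} We claim that $N\le2|\Tr(A^{[2]})|^3$. Let $W$ be the span of $A^{[1]}$, and choose a basis $(a_i)$ of $W$ in $A^{[1]}$. Since $I\in W$ and $G$ is not abelian, $\dim W\ge3$. If $\dim W=4$, argue as in Lemma~\ref{lem:traces}. Otherwise $W=\{w:\Tr(we)=0\}$ for some matrix $e\ne0$. If $e$ had rank one, the equations $\Tr(e)=0$ and $\Tr(ae)=0$ would say that every $a\in A$ preserves the line $\operatorname{im}e=\ker e$, which is impossible. So $\det e\ne0$, and every line $x+\F_qe$ meets $G$ in at most two points. These lines are the fibres of $x\mapsto(\Tr(a_ix))_{i\le3}$, and the claim follows.

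\emph{One torus.} For a torus $T$, let $r(T)$ be the number of cosets $Ty$ that meet $A$. Thus $r(T)=|g^A|$ for every $g\in T\setminus\{\pm I\}$. The proof of Corollary~\ref{coro:seed}, now with $h\in A^{[2]}$, gives a torus $T_0$ with
\[
r(T_0)\ll|A^{[4]}|/N^{1/3}\ll K^2N^{2/3}.
\]
So some coset $T_0y$ contains a set $V\subseteq A$ with $|V|\gg N^{1/3}/K^2$. The proof of Lemma~\ref{lem:key} applies to this $V$, because $\Tr((uy)^{-1}z)=\Tr(u^{-1}zy^{-1})$. Hence, if a torus $T$ contains some $g\in A^{(2)}$ with $\Tr(g)\notin\{0,\pm2\}$, then
\[
r(T)=|g^A|\le2|A^{(5)}|/|V|\ll K^5N^{2/3}.
\]
Fix $R\ll K^5N^{2/3}$ such that $r(T)\le R$ for all these tori and for $T_0$. For small $c$ we have $KR\le N/5$.

\emph{All conjugates.} Suppose that $r(T)\le R$, and let $a\in A$. Some right coset of $T$ contains a set $Y\subseteq A$ with $|Y|\ge N/R$. The set $aA$ meets exactly $r(T^a)$ right cosets of $T$, so
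\[
|Y|\,r(T^a)\le|Y^{-1}aA|\le KN.
\]
Thus $r(T^a)\le KR\le N/5$. By Lemma~\ref{lem:orbit}, $T^a$ contains five elements of $A^{(2)}$. One of them has trace outside $\{0,\pm2\}$, so $r(T^a)\le R$. It follows that $r(T)\le R$ for every conjugate $T$ of $T_0$.

\emph{Counting.} For each such $T$, the Cauchy--Schwarz inequality gives at least $N^2/R-2N\ge N^2/(2R)$ pairs $(x,y)\in A\times A$ with $xy^{-1}\in T\setminus\{\pm I\}$. No pair is counted for two tori, so $q^2\ll R$ by Fact~\ref{fact:torus}(d).

On the other hand, $N<2q^{8/3}$ gives $|A^{(2)}|\le cN^{19/18}\le|G|/2$ for small $c$. Then \eqref{eq:mixing}, with $X=Y=A$ and $Z=A^{(2)}$, gives $N^2/2\le q\sqrt{3KN^3}$. Therefore
\[
N\le12Kq^2\ll KR\ll K^6N^{2/3}\le c^6N,
\]
which is false for small $c$.
\end{proof}

\subsection{Higher rank}

In any simple algebraic group, a maximal torus and a regular conjugacy class have complementary dimensions. What is special to $\SL_2$ is that, for non-zero trace, \emph{every} coset of the torus meets the class in a finite set.

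\begin{quest}
Can the exceptional cosets in $\SL_n$ be controlled directly, so that a single rich torus again replaces the Larsen--Pink inequality for conjugacy classes?
\end{quest}

\end{document}
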